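\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\allowdisplaybreaks

\title{Killing Tensors of Every Rank in Vacuum Spacetimes\\ Generated by Powers of an Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every integer $m\geq2$ and every value of the cosmological constant we give an explicit seven-dimensional Lorentzian Einstein metric with a Killing tensor of rank $m$ that is functionally independent of all Killing tensors of lower rank. We prove that the latter are polynomials in the metric and eight Killing vectors. For zero cosmological constant this settles, in every rank, the existence problem for Lorentzian Ricci-flat metrics with higher-rank Killing tensors left open by Cariglia and Galajinsky. The same construction gives complete homogeneous Riemannian Einstein manifolds of dimension eleven on which the first independent Killing tensor has arbitrarily high rank. The integrals come from powers of a first-order operator, as in the theory of extended Hamiltonians.
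\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 70H06; 83C15; 53C25

\section{Introduction}

A Killing tensor of rank $m$ of a metric $g$ is a first integral of the geodesic Hamiltonian $H=\frac12g^{ij}p_ip_j$ which is a homogeneous polynomial of degree $m$ in the momenta. The best known example is Carter's rank-two tensor of the Kerr metric \cite{Car}. Its analogues for higher-dimensional black holes also have rank two \cite{FKK}. In this paper we ask which ranks are compatible with the Einstein equations $\Ric=\lambda g$.

A Killing tensor is \emph{irreducible} if it is not a polynomial in $H$ and in Killing tensors of lower rank. This is a weak condition, because an irreducible tensor need not give a new constant of motion. We call a Killing tensor $F$ \emph{strongly irreducible} if there is no open subset of phase space on which $dF$ lies in the span of $dH$ and of the differentials of the Killing tensors of lower rank. Our main result is that \emph{in the fixed dimension seven, Lorentzian vacuum spacetimes carry strongly irreducible Killing tensors of every rank $m\geq 2$}. The same holds for any $\lambda$. Irreducible tensors of every rank then exist in every dimension greater than seven. For complete Riemannian Einstein manifolds of dimension eleven we prove that the ranks of strongly irreducible tensors are unbounded.

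Lorentzian metrics with irreducible Killing tensors of rank three and four were obtained from the Eisenhart lift by Gibbons, Houri, Kubiz\v n\'ak and Warnick \cite{GHKW}. Higher ranks, in growing dimension, were obtained by Galajinsky \cite{Gal}. These metrics are not vacuum solutions. The closest earlier result is that of Cariglia and Galajinsky \cite{CG}. They found Ricci-flat metrics with irreducible tensors of rank three or four in signatures $(2,2)$, $(2,3)$ and $(2,4)$, and left the Lorentzian case open, both in dimension four and in higher dimensions. The towers of higher-rank tensors of Gray, Odak, Krtou\v s and Kubiz\v n\'ak \cite{GOKK} are generated by brackets of tensors of rank two. For particular vacuum metrics there are non-existence results, see for example \cite{KM,Kok}. We know of no earlier family of Einstein metrics of fixed dimension with strongly irreducible Killing tensors of unbounded rank. The specifically four-dimensional question of \cite{BMMT} is not addressed here.

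The method comes from the paper \cite{CDR} of Chanu, Degiovanni and Rastelli. They consider extended Hamiltonians $\frac12p_s^2+\alpha(s)L+f(s)$ and a function $G$ that oscillates harmonically along the flow $X_L$ of $L$. When the frequencies are suitably matched,
\[
U^m(G),\qquad U=p_s+\gamma(s)X_L,
\]
is a first integral. For natural $L$ and $G$ independent of the momenta, their integrability conditions force constant curvature. We use instead a function $G$ of the momenta of a charged particle in a uniform magnetic field. The charge is the momentum of a null Killing vector, and so the Einstein equations leave the ratio $m$ of two frequencies free. A second extension, along a Kasner-type coordinate, prevents the integral from splitting into factors of lower rank.

Resonant integrals of oscillators are classical \cite{JH}, and Killing tensors of two-step nilpotent groups have been studied in \cite{dBM}. Our Lorentzian metrics are of gyraton type \cite{KPZK}, and the Riemannian ones are Einstein solvmanifolds of a known kind \cite{GK}. What is new is their hidden symmetries and the proof that none of lower rank exists.

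\section{Main results}

Let $b_1,\dots,b_k$ be non-zero vectors of $\mathbb R^2$. On the product $M$ of an interval with $\mathbb C^k\times\mathbb R^2$, with coordinates $r$, $z_j=x_j+iy_j$ and $\psi=(\psi^1,\psi^2)$, consider the metric
\begin{equation}\label{metric}
g=dr^2+a^2\sum_j|dz_j|^2+h(\theta,\theta),\qquad
\theta=d\psi+\frac12\sum_jb_j\,(x_jdy_j-y_jdx_j).
\end{equation}
Here $a(r)>0$ and the non-degenerate symmetric $2\times2$ matrix $h(r)$ are analytic. Let $q=(q_1,q_2)$ be the momenta conjugate to $\psi$, and put
\begin{gather*}
\omega_j=b_j\cdot q,\qquad P_j=p_{x_j}+ip_{y_j},\qquad
\pi_j=P_j-\tfrac i2\omega_jz_j,\qquad \Pi_j=P_j+\tfrac i2\omega_jz_j,\\
J_j=\Im(\bar z_jP_j),\qquad A_j=|\pi_j|^2,\qquad A=\sum_jA_j .
\end{gather*}
Then
\begin{equation}\label{rel}
\Pi_j-\pi_j=i\omega_jz_j,\qquad A_j=|\Pi_j|^2-2\omega_jJ_j .
\end{equation}
The geodesic Hamiltonian is
\[
H=\tfrac12\big(p_r^2+V\big),\qquad V=a^{-2}A+h^{-1}(q,q).
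\]
For fixed $q$ it is an extension of $L=\sum_j L_j$, where $L_j=\frac12A_j$. Hamilton's equations for $L_j$ give
\[
X_{L_j}z_j=\pi_j,\qquad X_{L_j}\pi_j=-i\omega_j\pi_j,\qquad X_{L_j}\Pi_j=0,\qquad X_{L_j}\psi=-\tfrac12b_j\Im(\bar z_j\pi_j).
\]
It follows that $q_1$, $q_2$, $\Re\Pi_j$, $\Im\Pi_j$ and $J_j$ are Killing vectors. On the set where no $\omega_j$ vanishes we define
\[
N_j=\frac{A_j}{2\omega_j},\qquad \chi=\psi+\sum_j\frac{\Re(\bar z_j\pi_j)}{2\omega_j}\,b_j ,
\]
and we use $(r,p_r,\chi,q,\pi,\Pi)$ as coordinates. Since $X_{L_j}\Re(\bar z_j\pi_j)=A_j+\omega_j\Im(\bar z_j\pi_j)$, the geodesic flow fixes $q$ and $\Pi$ and satisfies
\begin{equation}\label{flow}
\dot r=p_r,\qquad \dot p_r=-\tfrac12\partial_rV,\qquad \dot\pi_j=-i\omega_ja^{-2}\pi_j,\qquad
\dot\chi=h^{-1}q+a^{-2}\sum_jN_jb_j .
\end{equation}
The field $X_{N_j}$ multiplies $\pi_j$ by $-i$ and annihilates all the other coordinates. In particular, $N_j$ is in involution with $H$ and with the Killing vectors just listed.

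\begin{remark}\label{crit}
Suppose that all Killing tensors of rank less than $m$ are in involution with $N_1$. Then any Killing tensor $F$ of rank $m$ with $X_{N_1}F\not\equiv0$ is strongly irreducible, because $X_{N_1}F$ is analytic and so is non-zero on a dense set. Moreover, $F$ cannot be obtained from the tensors of lower rank by products and Poisson brackets.
\end{remark}

For $n\in\mathbb Z^k$ let $\pi^{[n]}=\prod_j\pi_j^{[n_j]}$, where $\pi_j^{[n_j]}$ is $\pi_j^{n_j}$ if $n_j\geq0$ and $\bar\pi_j^{-n_j}$ otherwise. We call $n$ a \emph{resonance} if $\sum_j n_jb_j=0$.

\begin{proposition}\label{P1}
Let $n$ be a resonance with $n_l=-m<0$ for some $l$, and put
\[
Z=\prod_{j\neq l}\pi_j^{[n_j]},\qquad G=\Re Z,\qquad U=\Re\pi_l+\frac{\Im\pi_l}{m\,\omega_l}\,X_{L-L_l}.
\]
Then $U^m(G)=\Re\pi^{[n]}$, and this function is a first integral of $H$. If $b_1=mb_2$, then
\begin{equation}\label{F}
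F_m=\frac{\pi_1\bar\pi_2^{\,m}-\Pi_1\bar\Pi_2^{\,m}}{\omega_2}
\end{equation}
is a complex Killing tensor of rank $m$.
\end{proposition}

\begin{proof}
The resonance relation gives $X_{L-L_l}Z=-im\omega_lZ$, while $X_{L-L_l}$ annihilates $\pi_l$ and $q$. Hence $U(\bar\pi_l^{\,e}Z)=\bar\pi_l^{\,e+1}Z$ for all $e\geq 0$. Since $U$ is real, $U^m(G)=\Re\pi^{[n]}$. By \eqref{flow},
\[
X_H\pi^{[n]}=-ia^{-2}\Big(\sum_jn_j\omega_j\Big)\pi^{[n]}=0 .
\]
If $b_1=mb_2$, the numerator of \eqref{F} is therefore an integral of degree $m+1$. By \eqref{rel} it is divisible by $\omega_2$.
\end{proof}

With $p_s=\Re\pi_l$ and $s=-\Im\pi_l/\omega_l$ we have $U=p_s-\frac sm X_{L-L_l}$. This is the operator of \cite{CDR} for the extension by a harmonic oscillator.

As in \cite{CDR}, let $S_\kappa$ be the solution of $S''=-\kappa S$ with $S(0)=0$, $S'(0)=1$, and let $C_\kappa=S_\kappa'$. Put
\[
\mu=\frac{1-\sqrt{10}}6,\qquad \nu=\frac{2+\sqrt{10}}{12},\qquad\text{so that}\qquad 2\mu+4\nu=2\mu^2+4\nu^2=1 .
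\]
Given $\lambda\in\mathbb R$, set $\kappa=3\lambda/2$. On the interval $(0,r_\kappa)$ where $S_\kappa$ and $C_\kappa$ are positive, define
\begin{equation}\label{aw}
a=S_\kappa^{\,\nu}\,C_\kappa^{\,1/3-\nu},\qquad w=S_\kappa^{\,2\mu}\,C_\kappa^{\,2/3-2\mu},\qquad
(S_\kappa C_\kappa\,\Omega')'=(m^2+1)\,w^2 .
\end{equation}
For $\Omega$ we take the solution of the form $r^{4\mu+1}f(\kappa r^2)$ with $f$ analytic at $0$. It is obtained by integrating term by term, which is possible because $\mu$ is irrational. For $\lambda=0$ we have simply
\[
a=r^\nu,\qquad w=r^{2\mu},\qquad \Omega=\frac{m^2+1}{(4\mu+1)^2}\,r^{4\mu+1}.
\]

\begin{theorem}\label{T1}
Let $m\geq2$ be an integer and $\lambda\in\mathbb R$. The seven-dimensional Lorentzian metric
\begin{multline}\label{glambda}
g_\lambda=dr^2+a^2\big(|dz_1|^2+|dz_2|^2\big)\\
+w\,du\,\big[\,2dv+m(x_1dy_1-y_1dx_1)+(x_2dy_2-y_2dx_2)+\Omega\,du\,\big]
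\end{multline}
satisfies $\Ric=\lambda g_\lambda$. On every connected open subset the following hold:
\begin{enumerate}\itemsep=0pt
\item[$1)$] each Killing tensor of rank less than $m$ is a polynomial in $H$ and in the eight Killing vectors $p_u$, $p_v$, $\Re\Pi_j$, $\Im\Pi_j$, $J_j$ $(j=1,2)$;
\item[$2)$] $\Re F_m$ is a strongly irreducible Killing tensor of rank $m$.
\end{enumerate}
\end{theorem}

The metric \eqref{glambda} is the case of \eqref{metric} with
\[
k=2,\qquad \psi=(u,v),\qquad b_1=(0,m),\qquad b_2=(0,1),\qquad h=w\begin{pmatrix}\Omega&1\\1&0\end{pmatrix}.
\]
In the next statement we identify $\mathbb R^2$ with $\mathbb C$ in order to write the vectors $b_j$.

\begin{theorem}\label{T2}
Let $m\geq2$ be even and $\zeta=(m+i)/(m-i)$. In \eqref{metric} take $r\in\mathbb R$ and
\[
k=4,\qquad a=e^r,\qquad h=e^{4r}\,\mathrm{Id},\qquad (b_1,b_2,b_3,b_4)=\sqrt8\,(1,i,\zeta,i\zeta).
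\]
Then $g$ is a complete homogeneous Riemannian metric on $\mathbb R^{11}$ with $\Ric=-16g$. All its Killing tensors of rank less than $m$, even local ones, are polynomials in $H$ and in Killing vectors. It has a strongly irreducible Killing tensor whose rank lies between $m$ and $2m+2$.
\end{theorem}

We shall use one standard fact \cite{Wolf,HTY}. The Killing tensors of rank $\rho$ correspond bijectively, through their jets, to the parallel sections of a linear connection on a bundle of finite rank. The coefficients of this connection are universal polynomials in $g^{-1}$, $g$ and the derivatives of $g$. This has three consequences:
\begin{enumerate}\itemsep=0pt
\item[(a)] the space $\mathcal K_\rho$ of complex Killing tensors of rank $\rho$ is finite-dimensional;
\item[(b)] for an analytic metric on a simply connected manifold, every local Killing tensor is analytic and extends to the whole manifold;
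\item[(c)] $\dim\mathcal K_\rho$ is upper semicontinuous under smooth convergence of metrics on compact sets.
\end{enumerate}
By (b) it is enough to consider tensors defined on all of $M$. We prove the theorems by means of six lemmas.

\begin{lemma}\label{L1}
Let $W=a^{2k}|\det h|^{1/2}$ and $\Sigma=\frac12h^{-1}h'$. The metric \eqref{metric} satisfies $\Ric=\lambda g$ if and only if
\begin{gather}
-\frac{h(b_j,b_j)}{2a^4}-\frac1W\Big(W\frac{a'}a\Big)'=\lambda\qquad(j=1,\dots,k),\label{E1}\\
\frac1{2a^4}\sum_jb_j\otimes h(b_j,\cdot)-\frac1W(W\Sigma)'=\lambda\,\mathrm{Id},\label{E2}\\
-2k\frac{a''}a-\tr(\Sigma'+\Sigma^2)=\lambda.\label{E3}
\end{gather}
The metrics of Theorems \ref{T1} and \ref{T2} satisfy these equations.
\end{lemma}

\begin{proof}
Write $g=dr^2+g_r$. The shape operator $\mathcal S=\frac12g_r^{-1}g_r'$ of the slices equals $a'/a$ on $\ker\theta$ and $\Sigma$ on the span of the fields $\partial_{\psi^i}$. Its trace is $W'/W$. By the Gauss, Codazzi and Riccati equations, the tangential, normal and mixed parts of the Ricci tensor are
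\[
\Ric_{g_r}-W^{-1}(W\mathcal S)',\qquad -\tr(\mathcal S'+\mathcal S^2),\qquad \operatorname{div}\mathcal S-d\tr\mathcal S .
\]
Each slice is a Kaluza--Klein metric over flat $\mathbb C^k$ with constant curvature form $d\theta=\sum_j b_j\,dx_j\wedge dy_j$. Its Ricci endomorphism is therefore block diagonal, and the blocks are the first terms of \eqref{E1} and \eqref{E2}.

On a slice, $\mathcal S$ is a constant multiple of the identity plus a constant symmetric combination of the tensors $\partial_{\psi^i}\otimes\partial_{\psi^j}$. The $\partial_{\psi^i}$ are Killing vectors with constant inner products, so $\operatorname{div}\mathcal S=0$. Thus the mixed part vanishes, and we obtain \eqref{E1}--\eqref{E3}.

For \eqref{glambda} we have $h(b_j,b_j)=0$ and $W=a^4w=S_\kappa C_\kappa$. Hence $W''=-4\kappa W$ and $1-W'^2=4\kappa W^2$. Let $\mathcal E$ be the nilpotent map with $\mathcal E\partial_u=\partial_v$ and $\mathcal E\partial_v=0$. Then
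\[
\Sigma=\frac{w'}{2w}\,\mathrm{Id}+\frac{\Omega'}2\,\mathcal E,\qquad \sum_jb_j\otimes h(b_j,\cdot)=(m^2+1)\,w\,\mathcal E,
\]
\[
W\frac{a'}a=\frac{W'}6+\nu-\frac16,\qquad W\frac{w'}{2w}=\frac{W'}6+\mu-\frac16 .
\]
So \eqref{E1} and the scalar part of \eqref{E2} read $-W''/(6W)=\lambda$, which holds. The nilpotent part of \eqref{E2} is the equation for $\Omega$ in \eqref{aw}. The left side of \eqref{E3} is
\[
-\frac{W''}W-\frac56\,\frac{1-W'^2}{W^2}=\frac{2\kappa}3=\lambda .
\]

In Theorem \ref{T2} we have $W=e^{12r}$, $|b_j|^2=8$ and $\sum_j b_j\otimes b_j=16\,\mathrm{Id}$. The three left sides are $-4-12$, $(8-24)\,\mathrm{Id}$ and $-8-8$.
\end{proof}

\begin{remark}
If $b_1=mb_2$ with $m\geq2$, equation \eqref{E1} forces $b_2$ to be null. It is also essential that $w/a^2$ is not constant. If $w=a^2$, as for a plane wave, then $e^{imu}\pi_1$ and $e^{iu}\pi_2$ are Killing vectors and $\pi_1\bar\pi_2^{\,m}$ is reducible.
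\end{remark}

Let
\[
Y=p_r\partial_r-\tfrac12(\partial_rV)\,\partial_{p_r}
\]
be the radial part of \eqref{flow}. We regard $q$ and $A_1,\dots,A_k$ as real parameters in $Y$, and \emph{we allow the $A_j$ to have either sign}. For a non-constant periodic orbit of $Y$ put $T=\oint a^{-2}dt>0$. The next three lemmas use the following hypotheses.
\begin{enumerate}
\item[(S)] There is a one-parameter group of homotheties (possibly isometries) of $g$ which multiplies each of the Killing vectors $q_1$, $q_2$, $\Re\Pi_j$, $\Im\Pi_j$ by a factor $e^{c\tau}$. Here $\tau$ is the group parameter and $c\neq0$ may depend on the vector.
\item[(P)] For each non-zero integer combination $b$ of the $b_j$, there is a non-empty open set of values of $(r,p_r,A_1,\dots,A_k,q)$ on which the orbits of $Y$ are non-constant and periodic, with $(b\cdot q)\,T\notin2\pi\mathbb Z$.
\end{enumerate}

\begin{lemma}\label{L2}
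If {\rm(S)} holds, every Killing tensor is a polynomial in $z,\bar z,\psi,p_r,\pi,\bar\pi,q$ with coefficients analytic in $r$.
\end{lemma}

\begin{proof}
Each of the $2k+2$ Killing vectors in (S) acts on $\mathcal K_\rho$ by the Lie derivative. By (S), this linear map is conjugate to its multiples by $e^{c\tau}$, so it is nilpotent. The flow of each vector therefore acts on $\mathcal K_\rho$ polynomially in time.

These flows preserve $r$, $p_r$, $\pi$ and $q$. Composing them in a fixed order, for times that are polynomial in $(z,\bar z,\psi)$, carries the point $(r,0,0)$ to $(r,z,\psi)$. Now write a Killing tensor as a polynomial in $p_r,\pi,\bar\pi,q$. Its coefficients at $(r,z,\psi)$ are the coefficients at $(r,0,0)$ of an element of $\mathcal K_\rho$ that depends polynomially on $(z,\bar z,\psi)$.
\end{proof}

Let $\mathcal R$ be the ring of polynomials in $p_r,\pi,\bar\pi,\Pi,\bar\Pi$ whose coefficients are finite sums of products of an analytic function of $r$ and a rational function of $q$. By Lemma \ref{L2} and \eqref{rel}, a Killing tensor is a polynomial in $\chi$ over $\mathcal R$, and its denominators are products of the $\omega_j$. Every $I\in\mathcal R$ has a unique finite expansion
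\begin{equation}\label{exp}
I=\sum_{n,c,d}\pi^{[n]}\,\Pi^c\,\bar\Pi^d\,\Phi_{ncd}(r,p_r,A_1,\dots,A_k,q),
\end{equation}
where $c$, $d$ are multi-indices and $\Phi_{ncd}$ is polynomial in $p_r$ and in the $A_j$. We call $n$ the \emph{weight} of a term. By \eqref{flow}, $X_H$ acts on the coefficients by
\begin{equation}\label{act}
\Phi_{ncd}\longmapsto Y\Phi_{ncd}-ia^{-2}\Big(\sum_jn_j\omega_j\Big)\Phi_{ncd}.
\end{equation}

\begin{lemma}\label{L3}
Assume {\rm(P)}, and let $I\in\mathcal R$ be a first integral. Then only resonances occur as weights in \eqref{exp}. Each $\Phi_{ncd}$ is a polynomial in $H,A_1,\dots,A_k$ with coefficients rational in $q$, and no new denominators appear.
\end{lemma}

\begin{proof}
The right side of \eqref{act} vanishes. It is a polynomial in the $A_j$, so it vanishes for negative values of them as well. Put $b=\sum_j n_jb_j$. After one period of an orbit of $Y$, the function $\Phi=\Phi_{ncd}$ is multiplied by $e^{i(b\cdot q)T}$. If $b\neq0$, then (P) shows that $\Phi$ vanishes on an open set. By analyticity it vanishes identically.

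If $b=0$, then $Y\Phi=0$. Substituting $p_r^2=2H-V$, write
\[
\Phi=\Phi_0(r,H)+p_r\Phi_1(r,H),
\]
with $\Phi_0$, $\Phi_1$ polynomial in $H$ and in the $A_j$. Since $Y$ reverses parity in $p_r$, it annihilates both summands. The first is therefore independent of $r$. The second is constant on each periodic orbit and is zero at the turning points. It thus vanishes on an open set, and hence identically.
\end{proof}

Let $m_*$ be the minimum of $\max_j|n_j|$ over the non-zero resonances $n$.

\begin{lemma}\label{L4}
Assume {\rm(S)} and {\rm(P)}. A Killing tensor $I$ of rank $\rho<m_*$ which does not depend on $\psi$ is a polynomial in $H$, $q$, $\Pi_j$, $\bar\Pi_j$ and $J_j$.
\end{lemma}

\begin{proof}
Suppose that a weight $n\neq0$ occurs in \eqref{exp}. By Lemma \ref{L3} it is a resonance, so $|n_l|\geq m_*$ for some $l$. Fix values of $r$, $p_r$, $q$ for which no $\omega_j$ vanishes and the part of $I$ of weight $n$ is non-zero. Then $I$ is a polynomial in $z,\bar z,\pi,\bar\pi$ of degree at most $\rho$ in $(\pi,\bar\pi)$.

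For $j\neq l$ substitute $z_j=(\Pi_j-\pi_j)/(i\omega_j)$, and expand $I$ in monomials in the variables $\pi_j,\bar\pi_j,\Pi_j,\bar\Pi_j$ with $j\neq l$. Each coefficient is a polynomial $f(z_l,\bar z_l,\pi_l,\bar\pi_l)$ of degree at most $\rho$ in $(\pi_l,\bar\pi_l)$. Choose a monomial with weights $n_j$, $j\neq l$, whose coefficient $f$ is non-zero.

Since $b_l\neq0$, a resonance is determined by its entries with $j\neq l$. Therefore, when $f$ is rewritten in the variables $\pi_l,\bar\pi_l,\Pi_l,\bar\Pi_l$, all its terms have weight $n_l$. So $f$ is divisible by $\pi_l^{[n_l]}$. Divisibility is preserved by the linear change of variables back to $z_l,\bar z_l,\pi_l,\bar\pi_l$. This gives $\rho\geq|n_l|\geq m_*$, a contradiction.

Hence only the weight $0$ occurs. By Lemma \ref{L3} and \eqref{rel}, the product of $I$ with a suitable monomial in the $\omega_j$ equals a polynomial $R(H,q,\Pi,\bar\Pi,J)$. Suppose that $\omega_l$ occurs in this monomial. Then $R$ vanishes on the hypersurface $\omega_l=0$ of phase space.

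For every fixed $q$ the functions $H$, $\Re\Pi_j$, $\Im\Pi_j$, $J_j$ are functionally independent. Indeed, $J_j=\Im(\bar z_j\Pi_j)-\frac12\omega_j|z_j|^2$, and only $H$ involves $p_r$. So the polynomial $R$ is divisible by $\omega_l$. Cancelling these factors one at a time proves the lemma.
\end{proof}

It remains to control the dependence on $\psi$. This is done separately for the two families.

\begin{lemma}\label{L5}
The vacuum metric $g_0$ satisfies {\rm(S)} and {\rm(P)}, with $m_*=m$. Its Killing tensors of rank less than $m$ do not depend on $u$ and $v$.
\end{lemma}

\begin{proof}
The resonances are the multiples of $(1,-m)$, so $m_*=m$. The map
\begin{equation}\label{scal}
(r,z,u,v)\longmapsto\big(\varepsilon r,\ \varepsilon^{1-\nu}z,\ \varepsilon^{2\nu-2\mu}u,\ \varepsilon^{2-2\nu}v\big)
\end{equation}
pulls $g_\lambda$ back to $\varepsilon^2g_{\varepsilon^2\lambda}$. None of the exponents is zero, so for $\lambda=0$ this gives (S).

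Use $Q=p_up_v$ and $p_v\neq0$ as parameters in place of $q$. Then
\[
V=V_0-p_v^2\,\Omega/w,\qquad V_0=A\,r^{-2\nu}+2Q\,r^{-2\mu}.
\]
Let $A,Q>0$. Since $\nu>0>\mu$, the function $V_0$ is strictly convex in $\log r$ and tends to $+\infty$ at both ends. Each point of the connected domain
\[
\mathcal D=\{(H,A,Q):\ A>0,\ Q>0,\ 2H>\min V_0\}
\]
therefore defines a periodic orbit for the potential $V_0$. This orbit persists for small $p_v$. The quantity $T$ and the time averages $\langle\cdot\rangle$ over the orbit are continuous up to $p_v=0$. For $b$ as in (P), $b\cdot q$ is a non-zero multiple of $p_v$. Thus $0<|(b\cdot q)T|<2\pi$ for small $p_v\neq0$, which proves (P).

Suppose now that a Killing tensor of rank less than $m$ depends on $(u,v)$. By Lemma \ref{L2} the dependence is polynomial. Differentiating in $u$ and $v$, we obtain a Killing tensor of the same rank of the form
\[
c_1u+c_2v+I_0,\qquad (c_1,c_2)\neq(0,0),
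\]
where $c_1$, $c_2$, $I_0$ do not depend on $(u,v)$. The $c_i$ are themselves Killing tensors of that rank. By Lemma \ref{L4} they are rational functions of $H,A_1,A_2,Q,p_v,\Pi,\bar\Pi$.

Consider a geodesic with $A_1,A_2>0$ whose radial motion is one of the periodic orbits above. Along it $r$ stays in a compact interval, and $p_r$, $\pi$, $z$ are bounded. So $I_0$ and $\chi-\psi$ are bounded, and
\[
c_1\langle\dot\chi^1\rangle+c_2\langle\dot\chi^2\rangle=0 .
\]
By \eqref{flow},
\[
\dot\chi^1=p_v\,r^{-2\mu},\qquad \dot\chi^2=p_u\,r^{-2\mu}-p_v\frac\Omega w+\frac{A}{2p_v}\,r^{-2\nu}.
\]
Since $\langle\dot\chi^1\rangle\neq0$, the function $c_2$ is not identically zero, and
\[
-\frac{p_v^2\,c_1}{Q\,c_2}=1+\frac{A\langle r^{-2\nu}\rangle}{2Q\langle r^{-2\mu}\rangle}-p_v^2\,\frac{\langle\Omega/w\rangle}{Q\langle r^{-2\mu}\rangle}.
\]
Fix generic values of $\Pi$ and of $A_1-A_2$, the latter small. The right side is then a rational function of $(H,A,Q,p_v)$, and it has a finite limit as $p_v\to0$. Hence the function
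\[
\varphi(H,A,Q)=\frac{A\langle r^{-2\nu}\rangle}{Q\langle r^{-2\mu}\rangle},
\]
with averages taken for the potential $V_0$, agrees with a rational function near each point of $\mathcal D$.

Rescaling $r$ and time shows that $\varphi$ is invariant under
\[
(H,A,Q)\longmapsto(sH,\ s\varepsilon^{2\nu}A,\ s\varepsilon^{2\mu}Q),\qquad s,\varepsilon>0 .
\]
Write $\varphi$ locally as a quotient of coprime polynomials. Under the scaling by $\varepsilon$, both are multiplied by the same factor. Since $\mu/\nu$ is irrational, distinct monomials $A^iQ^j$ scale by distinct factors. So $\varphi$ depends only on $H$, and by the scaling by $s$ it is locally constant. It is therefore constant on $\mathcal D$.

Letting the orbit shrink to the minimum of $V_0$, we find $\varphi=-2\mu/\nu$. Consequently, on every orbit,
\[
\langle r\,\partial_rV_0\rangle=-2\nu A\langle r^{-2\nu}\rangle-4\mu Q\langle r^{-2\mu}\rangle=0 .
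\]
But averaging $\frac{d}{dt}(rp_r)=p_r^2-\frac12r\,\partial_rV_0$ gives $\langle r\,\partial_rV_0\rangle=2\langle p_r^2\rangle>0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L6}
The metric of Theorem \ref{T2} satisfies {\rm(S)} and {\rm(P)}, with $m_*=m$. The function $D=2q\cdot\chi-p_r$ is a Killing vector. Every Killing tensor of rank $\rho$ has the form $\sum_lD^lK_l$, where $K_l$ is a Killing tensor of rank $\rho-l$ independent of $\psi$.
\end{lemma}

\begin{proof}
The resonance condition is
\[
(n_1+in_2)(m-i)+(n_3+in_4)(m+i)=0 .
\]
For even $m$ the Gaussian integers $m\pm i$ are coprime. So a non-zero resonance has $n_1+in_2=(\xi+i\eta)(m+i)$ with integers $(\xi,\eta)\neq(0,0)$. Multiplication by a power of $i$ does not change $\max(|n_1|,|n_2|)$, so we may assume $\xi\geq1$. If $\eta\leq0$, then $n_1=\xi m-\eta\geq m$. If $\eta\geq 1$, then $n_2=\xi+\eta m>m$. Since $(m,1,-m,1)$ is a resonance, $m_*=m$.

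The isometries $(r,z,\psi)\mapsto(r-\tau,e^\tau z,e^{2\tau}\psi)$ give (S). Their generator is
\[
-p_r+\sum_j\Re(\bar z_jP_j)+2q\cdot\psi=D .
\]
We have $V=Ae^{-2r}+|q|^2e^{-4r}$. Put $y=e^{-2r}$ and introduce the time $\sigma$ by $d\sigma=y\,dt$. The radial equation becomes
\[
\frac{d^2y}{d\sigma^2}=-2A-4|q|^2y .
\]
For $A<0$ its small oscillations stay in $y>0$, and $T=\pi/|q|$ (in this formula $\pi$ is the number). The product $(b\cdot q)T$ varies with the direction of $q$, so (P) holds.

Let $\chi^\perp=q_1\chi^2-q_2\chi^1$. By \eqref{flow},
\[
X_H\chi^\perp=e^{-2r}E,\qquad E=\sum_jN_j\det(q,b_j),
\]
and $E$ is a non-zero linear form in the $A_j$. By Lemma \ref{L2}, a Killing tensor can be written uniquely as
\[
I=\sum_{e,l}(\chi^\perp)^eD^lI_{el},\qquad I_{el}\in\mathcal R .
\]
Suppose that the largest exponent $e$ is positive, and choose $l$ with $I_{el}\neq0$. Comparing coefficients in $X_HI=0$ gives
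\[
X_HI_{el}=0,\qquad X_HI_{e-1,l}=-e\,(X_H\chi^\perp)\,I_{el}.
\]
By Lemma \ref{L3}, $I_{el}$ has a non-zero coefficient $K(H,A_1,\dots,A_4,q)$ of resonant weight in \eqref{exp}. By \eqref{act}, the corresponding coefficient $\Phi$ of $I_{e-1,l}$ satisfies $Y\Phi=-e\,a^{-2}EK$. Integrating over the periodic orbits gives $TEK=0$ on an open set, which is impossible.

So $I$ is a polynomial in $D$ over $\mathcal R$. Let $l$ be its degree and $K_l$ its leading coefficient. For $i=1,2$, the derivative $\partial_{\psi^i}^{\,l}I=l!\,(2q_i)^lK_l$ is a Killing tensor. Since $q_1$ and $q_2$ are coprime, $K_l$ is polynomial in the momenta. It is therefore a Killing tensor of rank $\rho-l$ independent of $\psi$. Subtract $D^lK_l$ and use induction on $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The Einstein equations hold by Lemma \ref{L1}. For $\lambda=0$, item 1 follows from Lemmas \ref{L4} and \ref{L5}.

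Let $\lambda\neq0$ and $\rho<m$. For every $\lambda$, the eight Killing vectors and $H$ are functionally independent. Their monomials of degree $\rho$ in the momenta thus span a subspace of $\mathcal K_\rho(g_\lambda)$ whose dimension $d_\rho$ does not depend on $\lambda$. We have just seen that $\dim\mathcal K_\rho(g_0)=d_\rho$. By \eqref{scal}, $g_\lambda$ is homothetic to $g_{\varepsilon^2\lambda}$. As $\varepsilon\to0$, these metrics converge to $g_0$ smoothly on compact sets. By (c), $\dim\mathcal K_\rho(g_\lambda)\leq d_\rho$, which proves item 1.

By item 1, all Killing tensors of rank less than $m$ are in involution with $N_1$. On the other hand,
\[
X_{N_1}\Re F_m=p_v^{-1}\Im(\pi_1\bar\pi_2^{\,m})\not\equiv0 .
\]
Item 2 now follows from Proposition \ref{P1} and Remark \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The metric is Einstein by Lemma \ref{L1}. The Killing vectors $q_i$, $\Re\Pi_j$, $\Im\Pi_j$ and $D$ generate a transitive group of isometries, so the metric is homogeneous and complete.

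By Lemmas \ref{L4} and \ref{L6}, the Killing tensors of rank less than $m$ are polynomials in $H$, $q$, $\Pi$, $\bar\Pi$, $J$ and $D$. All these functions are in involution with $N_1$. By Proposition \ref{P1},
\[
U^m(G)=\Re\big(\pi_1^m\pi_2\bar\pi_3^{\,m}\pi_4\big)
\]
is a Killing tensor of rank $2m+2$, and it is not in involution with $N_1$. Among the Killing tensors not in involution with $N_1$, choose one of least rank. Its rank lies between $m$ and $2m+2$, and it is strongly irreducible by Remark \ref{crit}.
\end{proof}

The construction can be summarized in four steps.
\begin{enumerate}\itemsep=0pt
\item Choose vectors $b_j$ whose non-zero resonances are all long.
\item Solve the ordinary differential equations \eqref{E1}--\eqref{E3} for $a$ and $h$.
\item Compute $U^m(G)$ for a resonance, as in Proposition \ref{P1}.
\item Exclude integrals of lower rank by checking (S) and (P) and controlling the dependence on $\psi$.
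\end{enumerate}

\section{Applications and examples}

\subsection*{Example 1: $m=3$}

For $m=3$ and $\lambda=0$, formula \eqref{glambda} gives the vacuum metric
\begin{multline*}
g_0=dr^2+r^{2\nu}\big(|dz_1|^2+|dz_2|^2\big)\\
+r^{2\mu}du\Big[2dv+3(x_1dy_1-y_1dx_1)+(x_2dy_2-y_2dx_2)+\frac{10\,r^{4\mu+1}}{(4\mu+1)^2}\,du\Big].
\end{multline*}
Expanding \eqref{F}, we obtain
\[
F_3=3i\,\bar P_2^{\,2}\,(\bar z_2P_1-z_1\bar P_2)-\tfrac i4\,p_v^2\,\bar z_2^{\,2}\,(\bar z_2P_1-9z_1\bar P_2).
\]
The metric has no irreducible Killing tensor of rank two, while $\Re F_3$ is a strongly irreducible one of rank three. The seven functions $H$, $p_u$, $p_v$, $J_1$, $J_2$, $A_1$, $A_2$ already make the geodesic flow Liouville integrable. As in \cite{CDR}, the high-rank tensor is an additional integral.

\subsection*{Example 2: higher dimensions}

\emph{For every $n\geq7$, $m\geq2$ and $\lambda\in\mathbb R$ there is an $n$-dimensional Lorentzian metric with $\Ric=\lambda g$ and an irreducible Killing tensor of rank $m$.}

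To see this, let $g$ be an analytic metric on a simply connected manifold of dimension $d$, with $\Ric=(d-1)c\,g$. Then
\[
\tilde g=ds^2+C_c(s)^2g
\]
satisfies $\Ric=dc\,\tilde g$. Its Hamiltonian $\frac12p_s^2+C_c^{-2}H$ is an extension of $H$, so every Killing tensor $F$ of $g$ is also a Killing tensor of $\tilde g$.

The slice $s=0$ is totally geodesic. Hence the restriction of a Killing tensor of $\tilde g$ to $s=p_s=0$ is a Killing tensor of $g$. If $F$ were reducible for $\tilde g$, this restriction would make it reducible for $g$. It now suffices to take $c=\lambda/(n-1)$, start from $g_{6c}$, and extend $n-7$ times. For $n>7$ we claim only irreducibility, not strong irreducibility.

\subsection*{Example 3: the wave operator}

The tensor $F_m$ also gives a symmetry of the Klein--Gordon equation on \eqref{glambda}. Replace each momentum in $\pi_j$, $\Pi_j$, $\omega_j$ by the corresponding partial derivative, and denote the resulting vector fields by a hat. With $\Delta_j=(\Re\hat\pi_j)^2+(\Im\hat\pi_j)^2$ we have
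\[
\Box=W^{-1}\partial_rW\partial_r+a^{-2}(\Delta_1+\Delta_2)+h^{-1}(\partial_\psi,\partial_\psi),\qquad [\Delta_j,\hat\pi_j]=-2i\hat\omega_j\hat\pi_j .
\]
Since $\hat\omega_1=m\hat\omega_2$, the operator $\hat\pi_1\bar{\hat\pi}_2^{\,m}$ commutes with $\Box$. So does the product of Killing vectors $\hat\Pi_1\bar{\hat\Pi}_2^{\,m}$. The two operators agree modulo $\partial_v$, so their difference is $\hat F_m\partial_v$, where $\hat F_m$ has order $m$ and principal symbol $F_m$. From $[\Box,\hat F_m]\,\partial_v=0$ it follows that $[\Box,\hat F_m]=0$.

\section{Conclusions}

The operator method of \cite{CDR}, applied to two cyclotron motions driven by a null momentum, gives Lorentzian vacuum and Einstein metrics with a strongly irreducible Killing tensor of any prescribed rank $m\geq2$. It also gives complete Riemannian Einstein metrics with such tensors of unbounded rank. In both families the dimension is fixed. So no bound depending only on the dimension can limit the ranks that must be examined in a search for the constants of geodesic motion of an Einstein metric.

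Our Lorentzian examples are geodesically incomplete at $r=0$, and the construction needs at least seven dimensions. It does not decide whether strongly irreducible tensors of unbounded rank exist for Lorentzian Einstein metrics in dimensions four to six, or for compact Einstein manifolds of a fixed dimension.

\end{document}
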